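\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\D}{\mathsf D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title{Mixed domain asymptotics for Mat\'ern fields with unknown smoothness, misspecified trend and measurement error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gaussian Mat\'ern field on $\R^d$ is observed with a trend and measurement error at irregular sites. The domain is fixed, or grows at any rate that lets the sampling density diverge. We prove that the maximum likelihood (ML) estimators of the error variance, amplitude, smoothness and, when it is estimable, range are jointly asymptotically normal and efficient. We bound their errors when the trend model is misspecified or has growing dimension, and we determine the minimax rate for each parameter at a given level of misspecification. ML attains these rates in dimension one with known smoothness, but can miss them in every higher dimension. A two-step estimator attains them in all dimensions.
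\end{abstract}

\section{Introduction}

The precision with which a covariance function can be estimated from one realization depends on the sampling scheme, and it differs from one parameter to another. The Ornstein--Uhlenbeck (OU) process is the standard example. On $[0,1]$ only the product of its variance and its decay rate is estimable, and Ying \cite{Ying} showed that ML estimates it at rate $n^{-1/2}$. Chen, Simpson and Ying \cite{CSY} showed that measurement error slows this to $n^{-1/4}$. Chang, Huang and Ing \cite{CHI} added a regression trend and took $n$ equally spaced points in $[0,n^\delta]$, $0\le\delta<1$. The error variance, the product just mentioned and the decay rate then carry amounts of information $n$, $n^{(1+\delta)/2}$ and $n^\delta$. Their main theorem says that if the misspecification and the dimension of the trend model are of order $R$, then a parameter with information $N\gg R$ is estimated with error
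\begin{equation}\label{rule}
O_p\bigl(N^{-1/2}+R/N\bigr),
\end{equation}
with a normal limit when $R\ll N^{1/2}$. The proof uses the Markov property and the equal spacing. It leaves open whether \eqref{rule} holds for other fields, and whether another estimator can do better.

The natural generalization is the Mat\'ern class. On a fixed domain its range is not estimable for $d\le3$ (Zhang \cite{Zhang}), but is identifiable for $d\ge4$ (Anderes \cite{And}, Pillai \cite{Pil}). Stein \cite[Section 6.7]{Stein} computed the information for a periodic version with unknown smoothness, and Porcu et al.\ \cite{Por} list efficient estimation with unknown smoothness as an open problem. For error-free data on a regular grid, Simas and Wallin \cite{SW} recently proved joint normality of the ML estimators of amplitude and smoothness with the range held fixed, and Castruccio \cite{Cas} proved limit theorems for spectral estimators that include the range.

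With measurement error, Tang, Zhang and Banerjee \cite{TZB} obtained central limit theorems (CLTs) for known smoothness under assumptions on the eigenvalues of the covariance matrix, and Loh and Sun \cite{LS} constructed consistent estimators not based on the likelihood. According to \cite{Cas}, Qaqish et al.\ \cite{Qaq} prove joint normality of the Mat\'ern ML estimator, range included, for noisy scattered observations on a fixed domain. We know that paper only through this account, and claim no priority where it overlaps the fixed domain case of Theorem~\ref{t:clt}. For noisy fractional Brownian motion, see Gloter and Hoffmann \cite{GH} and Szymanski and Takabatake \cite{ST}.

We treat unknown smoothness, measurement error, irregular sites, growing domains and a misspecified trend together, in every dimension. The observations are
\[
Z_j=\mu_j+\eta(s_j)+\epsilon_j,\qquad j=1,\dots,n .
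\]
The $\epsilon_j$ are independent $N(0,\tau)$ variables, and $\eta$ is an independent centred Gaussian field with
\[
\operatorname{cov}(\eta(s),\eta(s'))=(2\pi)^{-d}\int f_\theta(\omega)e^{i\omega\cdot(s-s')}\,d\omega,\qquad f_\theta(\omega)=\sigma(\kappa+|\omega|^2)^{-\alpha}.
\]
Here $\nu=\alpha-d/2$ is the smoothness, $\kappa^{-1/2}$ is the range and $\sigma$ is the amplitude, or microergodic parameter. The parameter $\theta=(\tau,\sigma,\alpha,\kappa)$ lies in a compact rectangle $\Theta=[\tau_-,\tau_+]\times\dots\times[\kappa_-,\kappa_+]$ with positive endpoints and $\alpha_->d/2$. The true value $\theta_0$ is interior. We also allow $\alpha$ to be known, that is, $\alpha_-=\alpha_+=\alpha_0$; the coordinate with index 3 is then deleted from every statement.

The sites lie in $L\overline D$, where $D\subset\R^d$ is bounded and open, $L=L_n\ge1$, and $\rho=n/L^d\to\infty$. Choose $h=h_n$ with $\rho h^d\to\infty$ and $\rho h^{2\alpha_-}\to0$, and call the cubes $h(j+[0,1)^d)$, $j\in\mathbb Z^d$, \emph{cells}. Our assumption on the design is the following.
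\begin{enumerate}
\item[(A)] There are an open cube $D'\subset D$ and constants $c_0,C_0>0$ such that, for large $n$, each cell contained in $LD'$ holds at least $c_0\rho h^d$ sites, and no unit cube holds more than $\rho^{C_0}$ sites.
\end{enumerate}
Grids satisfy (A). If $\rho\ge n^c$ for some $c>0$, its second part is automatic, and (A) holds almost surely when the $s_j/L$ are sampled independently from a density bounded below on a cube. Clustered and repeated sites are allowed.

To obtain explicit variances we need a limiting density. Let $\partial D$ have measure zero, and let $q$ be continuous and positive on $\overline D$. A set of sites in $L\overline D$ is \emph{regular with density $q$ on $D$} if every cell holds $O(\rho h^d)$ of them and each cell $\mathcal V\subset LD$ holds $(1+o(1))\rho\int_{\mathcal V}q(s/L)\,ds$ of them, uniformly in $\mathcal V$. Under (A), keeping $\lfloor c_0\rho h^d\rfloor$ sites from each cell in $LD'$ gives a regular subset with density $c_0$ on $D'$.

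Let $K_\theta$ be the covariance matrix of $\eta=(\eta(s_j))_j$ and put $\Sigma_\theta=\tau I+K_\theta$. A subscript $0$ denotes evaluation at $\theta_0$. The trend is modelled as $X\beta$, where $X$ has $p=p_n\ge0$ columns. The ML estimator $\hat\theta$ minimizes
\[
F(\theta)=\log\det\Sigma_\theta+\min_\beta\,(Z-X\beta)'\Sigma_\theta^{-1}(Z-X\beta)
\]
over $\Theta$. We measure misspecification by
\[
r=r(\theta_0,\mu)=\min_\beta\,(\mu-X\beta)'\Sigma_0^{-1}(\mu-X\beta),
\]
and $R=R_n$ denotes any sequence with $\max(1,p,r)\le R=o(n)$. The results hold for all sequences $(\mu,X)$, hence uniformly over those obeying this bound. Random $\mu$ and $X$ independent of $(\eta,\epsilon)$ are covered by conditioning. The proofs are unchanged if $\theta_0$ is a sequence converging to an interior point, so the bounds are also locally uniform in $\theta_0$.

The field dominates the noise up to frequency $w=\rho^{1/(2\alpha_0)}$. Amplitude and smoothness are nearly confounded at that frequency, so, in the spirit of Brouste and Fukasawa \cite{BF}, we use the coordinates
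\[
\vartheta=\bigl(\tau,\ \log\sigma-2(\alpha-\alpha_0)\log w,\ \alpha,\ \kappa\bigr),\qquad \Delta=\hat\vartheta-\vartheta_0 .
\]
The amounts of information about these coordinates are
\[
n_1=n,\qquad n_2=n_3=(Lw)^d,\qquad
n_4=\begin{cases}L^d,&d\le3,\\ L^4\log w,&d=4,\\ L^dw^{d-4},&d\ge5.\end{cases}
\]
Put $\ell=\log w$ if $\alpha$ is unknown and $\ell=1$ if it is known.

\begin{thm}\label{t:cons}
Assume (A). Then
\begin{equation}\label{tau}
\hat\tau=n^{-1}|\epsilon|^2+O_p\bigl((n_2+R)/n\bigr),
\end{equation}
so $\hat\tau$ is consistent. If $R=o(n_2)$, then
\begin{equation}\label{ball}
\sum_kn_k\Delta_k^2=O_p(R).
\end{equation}
In particular, $\hat\alpha$ is consistent if $R=o(n_2)$, $\hat\sigma$ is consistent if $\ell^2R=o(n_2)$, and $\hat\kappa$ is consistent if $R=o(n_4)$.
\end{thm}

No explicit inverse of $\Sigma_\theta$ is available. Instead we write the relevant traces as integrals against a measure on pairs of frequencies. This measure is the spectrum of the smoothing spline fitted to a plane wave, and we show that the fit is almost the same wave with a slowly varying amplitude. That step is related to Silverman's equivalent kernel \cite{Sil} and to the sampling inequalities of Narcowich, Ward and Wendland \cite{NWW}. From \cite{CHI} we take the idea of treating the parameters in layers of decreasing information, and the use of integrals of derivatives to bound suprema of quadratic forms.

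Section~\ref{s2} gives the CLTs and the rates of convergence. Section~\ref{s3} gives the minimax rates and shows that \eqref{rule} is false for ML when $d\ge2$. All proofs are in Section~\ref{s4}.

\section{Central limit theorems and rates of convergence}\label{s2}

Write $\partial_k=\partial/\partial\vartheta_k$. The normalized Fisher information of the model without trend is
\[
(V_n)_{kl}=\frac{\tr(\Sigma_0^{-1}\,\partial_k\Sigma_0\,\Sigma_0^{-1}\,\partial_l\Sigma_0)}{2(n_kn_l)^{1/2}},
\]
and $V_{n,S}$ is its submatrix with indices in $S$. For a regular design put
\[
\Gamma_\theta(u)=\int_D\Bigl(\frac{\sigma q(x)}{\sigma q(x)+\tau|u|^{2\alpha}}\Bigr)^2dx,\qquad
\phi_2=1,\quad\phi_3=-\log|u|^2,\quad\phi_4=-\alpha_0|u|^{-2}.
\]
Define $V$ by $V_{11}=1/(2\tau_0^2)$ and
\begin{equation}\label{V}
V_{kl}=\frac1{2(2\pi)^d}\int\phi_k\phi_l\,\Gamma_0\,du
\quad\text{for }k,l\in\{2,3\},\text{ and for }k,l\in\{2,3,4\}\text{ if }d\ge5 .
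\end{equation}
In lower dimensions put
\begin{equation}\label{V44}
V_{44}=\frac{\alpha_0^2|D|}{2(2\pi)^d}\int\frac{d\omega}{(\kappa_0+|\omega|^2)^2}\quad(d\le3),\qquad V_{44}=\frac{\alpha_0^2|D|}{16\pi^2}\quad(d=4).
\end{equation}
All other entries are zero. We begin with the case that includes a correctly specified trend of fixed dimension.

\begin{thm}\label{t:clt}
Assume (A) and $R=O(1)$. Let $S=\{1,2,3,4\}$ if $L\to\infty$ or $d\ge4$. If $d\le3$, one may take $S=\{1,2,3\}$ for any $L$. Then the eigenvalues of $V_{n,S}$ are bounded away from $0$ and $\infty$, and
\begin{equation}\label{clt}
V_{n,S}^{1/2}\bigl(n_k^{1/2}\Delta_k\bigr)_{k\in S}\xrightarrow{d}N(0,I).
\end{equation}
If the design is regular, then $V_{n,S}\to V_S$.
\end{thm}

On a fixed domain the smoothness is thus estimated at rate $n^{-d/(4\nu_0+2d)}$. When it is unknown, the amplitude loses a logarithm:
\[
\frac{n_2^{1/2}(\log\hat\sigma-\log\sigma_0)}{2\log w}=n_2^{1/2}(\hat\alpha-\alpha_0)+o_p(1).
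\]
The proof also shows that the model without trend is locally asymptotically normal with information $V_{n,S}$. Hence \eqref{clt} is efficient in the sense of H\'ajek and Le Cam.

Under misspecification one more quantity matters, the cross-information between the range and the other parameters. Put $g(\omega)=(1+|\omega|^2)^{-1}$ and
\[
n_*=L^d\int_{|\omega|\le w}g\,d\omega\asymp\begin{cases}L,&d=1,\\L^2\log w,&d=2,\\L^dw^{d-2},&d\ge3,\end{cases}
\qquad
\bar n=\begin{cases}\ell n_*,&d\le2,\\ n_*,&d\ge3.\end{cases}
\]
The effective levels of contamination are
\[
R_4=R,\qquad R_2=R_3=\ell R+\bar n\min(1,R/n_4),\qquad R_1=R+\min(R_2,n_2).
\]

\begin{thm}\label{t:main}
Assume (A). Then
\[
\Delta_k=O_p\bigl(n_k^{-1/2}+R_k/n_k\bigr)
\]
for $k=1,4$, and also for $k=2,3$ if $R=o(n_2)$. Let $S$ be $\{1\}$ or $\{1,2,3,4\}$, or $\{1,2,3\}$ if $d\le4$. If $R_k=o(n_k^{1/2})$ for all $k\in S$, then \eqref{clt} holds.
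\end{thm}

Nothing is lost by excluding $S=\{1,2,3\}$ when $d\ge5$, since $R_2=o(n_2^{1/2})$ then forces $R_4=o(n_4^{1/2})$. The second term of $R_2$ has a simple meaning. The trend error moves $\hat\kappa$ by up to $\min(1,R/n_4)$, and the cross-information $\bar n$ passes this error on to the amplitude and the smoothness. In dimension one $n_*\asymp n_4$, so the effect is invisible.

\begin{coro}\label{c:ou}
Let $d=1$, let $\alpha$ be known, and assume (A). Then $R_k\asymp R$ for all $k$, so \eqref{rule} holds. In the OU case $\alpha_0=1$, $L=n^\delta$, with a regular design on $(0,1)$, the normalized estimators of $\tau$, $\sigma/2$ and $\kappa^{1/2}$ that satisfy $R=o(n_k^{1/2})$ are asymptotically independent and normal, with variances
\[
2\tau_0^2,\qquad 2^{5/2}\tau_0^{1/2}(\sigma_0/2)^{3/2}\Big/\int_0^1\sqrt q,\qquad 2\kappa_0^{1/2}.
\]
\end{coro}

This follows by evaluating \eqref{V} and \eqref{V44}. For $q\equiv1$ it gives Theorems 2.1 and 2.2 of \cite{CHI}, for a rectangular parameter space with $\theta_0$ interior.

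\section{Minimax rates and a counterexample}\label{s3}

We now ask what any estimator can achieve when only $r\le R$ is known. For $1\le v\le w$ put
\[
\psi_v=\min(1,v^2g)\,1_{\{|\omega|\le w\}},\qquad a(v)=L^d\int\psi_vg\,d\omega,\qquad b(v)^2=L^d\int\psi_v^2\,d\omega,
\]
and define
\begin{equation}\label{eps}
\begin{aligned}
\varepsilon_1&=n^{-1/2}+R/n,&\varepsilon_2&=\min\{1,\ n_2^{-1/2}+R/n_2\},\\
\varepsilon_3&=\min\{\varepsilon_2,\ 1/\log w\},\qquad&\varepsilon_4&=\min\Bigl\{1,\ \min_{1\le v\le w}\frac{R+b(v)}{a(v)}\Bigr\}.
\end{aligned}
\end{equation}
Apart from the truncation at $1$, the rate $\varepsilon_4$ is of order $n_4^{-1/2}+R/n_*$ when $d=1$ or $d\ge5$. For $d=3$ and $n_4^{1/2}\le R\le n_2^{1/2}$ it is of order $R^{1/3}/L^2$.

\begin{thm}\label{t:low}
Assume (A) and $p\le R$. For each $k$ there is $c>0$ with the following property. If $\theta_1$ is obtained from $\theta_0$ by adding $2c\varepsilon_k$ to $\vartheta_k$, then for large $n$ every estimator $t_n$ satisfies
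\[
\max_{\theta\in\{\theta_0,\theta_1\}}\ \sup_{\mu:\,r(\theta,\mu)\le R}P_{\theta,\mu}\bigl(|t_n-\vartheta_k|\ge c\varepsilon_k\bigr)\ge\tfrac14 .
\]
\end{thm}

\begin{thm}\label{t:up}
Assume (A) and $R=o(n_2)$. The estimator $\check\theta$ constructed in Section~\ref{s:up} satisfies $\check\vartheta_k-\vartheta_{0,k}=O_p(\varepsilon_k)$ for every $k$. Only its last coordinate uses the value of $R$.
\end{thm}

The $\varepsilon_k$ are therefore the minimax rates when $R=o(n_2)$. If $R\gtrsim n_2$, the amplitude and the range cannot be estimated consistently, and $\hat\tau$ attains $\varepsilon_1$ by \eqref{tau}. By Corollary~\ref{c:ou}, ML is minimax when $d=1$ and $\alpha$ is known; in particular the rates of \cite{CHI} are optimal. In higher dimensions a small omitted intercept is enough to make ML violate \eqref{rule}.

\begin{coro}\label{c:counter}
Let $d\ge2$, let $\alpha$ be known, let the design be regular and let $L\to\infty$. Take $p=0$ and a constant trend $\mu_j=\mu^{(n)}\to0$. Then $r\asymp(\mu^{(n)})^2L^d$. Suppose that $n_*r/n_4\gg n_2^{1/2}$, and take $R=r$. Then for some $c>0$,
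\[
P\bigl(|\log\hat\sigma-\log\sigma_0|\ge cR_2/n_2\bigr)\to1,\qquad\text{while}\quad R_2/n_2\gg\varepsilon_2 .
\]
\end{coro}

For example, take the exponential covariance in $\R^3$ ($\alpha_0=2$), with $L^3=n^{1/2}$ and $\mu^{(n)}=n^{-1/16}$. Then $r\asymp n^{3/8}\ll n_2^{1/2}=n^{7/16}$, so the one-dimensional rule predicts a CLT at rate $n^{-7/16}$. The ML error is in fact of exact order $n^{-3/8}$, whereas $\check\sigma$ attains $n^{-7/16}$. Thus the term $\bar n\min(1,R/n_4)$ cannot be dropped from Theorem~\ref{t:main}. We do not claim that ML attains every term of $R_1$ and $R_2$ in every regime.

\section{Proofs of the theorems and corollaries}\label{s4}

We write $x\lesssim y$ if $x\le Cy$ for large $n$, uniformly over the parameter set in use. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_a$ is the Schatten $a$-norm and $\langle A,B\rangle=\tr(AB)$. We pass to subsequences freely, so that ratios of deterministic sequences may be assumed to converge in $[0,\infty]$. The definitions give
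\begin{equation}\label{orders}
n_2=o(n),\qquad \ell^2n_4=o(n_2),\qquad \bar n=o(n_2),\qquad \bar n\lesssim(n_2n_4)^{1/2},
\end{equation}
and the last relation holds with $o(\cdot)$ if $d\le4$.

\subsection{Proof of Theorem \ref{t:cons}}

We need four lemmas. Put $w_\alpha=\rho^{1/(2\alpha)}$ and $e_\omega=(e^{i\omega\cdot s_j})_{j\le n}$. For real even functions $f$ and $\psi$ put
\[
K[f]=(2\pi)^{-d}\int f(\omega)e_\omega e_\omega^*\,d\omega,\qquad \Psi_\theta(\psi)=\Sigma_\theta^{-1/2}K[f_\theta\psi]\Sigma_\theta^{-1/2}.
\]
Define positive measures by
\begin{align*}
\lambda_\theta(d\omega)&=(2\pi)^{-d}f_\theta(\omega)\,e_\omega^*\Sigma_\theta^{-1}e_\omega\,d\omega,\\
M_\theta(d\omega,d\xi)&=(2\pi)^{-2d}f_\theta(\omega)f_\theta(\xi)\,|e_\xi^*\Sigma_\theta^{-1}e_\omega|^2\,d\omega\,d\xi
=:(2\pi)^{-d}L^d\,M_\theta^\omega(d\xi)\,d\omega .
\end{align*}
The measure $M_\theta$ is symmetric, and
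\begin{equation}\label{pair}
\langle\Psi_\theta(\psi),\Psi_\theta(\psi')\rangle=\iint\psi(\omega)\psi'(\xi)\,dM_\theta .
\end{equation}
The first two lemmas hold with $\Theta$ replaced by any compact parameter set on which $\alpha\ge\alpha_-$.

\begin{lem}\label{l1}
For any set of at most $n$ sites in $L\overline D$, uniformly over $\Theta$:
\begin{enumerate}
\item[(a)] $\lambda_\theta(d\omega)\lesssim L^d\min\{1,(w_\alpha/|\omega|)^{2\alpha}\}\,d\omega$, and the marginals of $M_\theta$ are at most $\lambda_\theta$;
\item[(b)] $\|\Psi_\theta(\psi)\|\le\sup|\psi|$, and $\|\Psi_\theta(\psi)\|_a^a\le\int|\psi|^a\,d\lambda_\theta$ for $a\ge1$;
\item[(c)] $\log\det(I+K_\theta/\tau)\lesssim(Lw_\alpha)^d$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\langle u,z\rangle_\theta=(2\pi)^{-d}\int\hat u\,\overline{\hat z}/f_\theta$ be the inner product of the reproducing kernel Hilbert space of the field. For $t>0$, the usual smoothing spline identity is
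\begin{equation}\label{spline}
e_\omega^*(tI+K_\theta)^{-1}e_\omega=\min_u\Bigl\{t^{-1}\sum_j|e^{i\omega\cdot s_j}-u(s_j)|^2+\|u\|_\theta^2\Bigr\}.
\end{equation}
Try $u=0$ and $u(s)=\chi(s/L)e^{i\omega\cdot s}$, where $\chi\in C_c^\infty$ equals $1$ on $\overline D$. The second function has Fourier transform $L^d\hat\chi(L(\xi-\omega))$, and, since $L\ge1$,
\begin{equation}\label{peetre}
\bigl(f_\theta(\omega)/f_\theta(\omega+y/L)\bigr)^{\pm1}\lesssim(1+|y|)^{2\alpha_+}.
\end{equation}
Hence \eqref{spline} is $\lesssim\min\{n/t,\ L^d/f_\theta(\omega)\}$. With $t=\tau$ this bounds $\lambda_\theta$. The statement about the marginals follows from $\Sigma_\theta^{-1}K_\theta\Sigma_\theta^{-1}\le\Sigma_\theta^{-1}$.

For (b), let $(x_j)$ be an orthonormal eigenbasis of $\Psi_\theta(\psi)$. The $j$th eigenvalue is the integral of $\psi$ against the measure $(2\pi)^{-d}f_\theta|x_j'\Sigma_\theta^{-1/2}e_\omega|^2d\omega$. These measures have mass at most one and sum to $\lambda_\theta$, so Jensen's inequality applies. Finally,
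\[
\log\det(I+K_\theta/\tau)=\int_\tau^\infty\tr\{K_\theta(tI+K_\theta)^{-1}\}\frac{dt}t\lesssim L^d\int\log(1+\rho f_\theta)\,d\omega\lesssim(Lw_\alpha)^d.\qedhere
\]
\end{proof}

\begin{lem}\label{l2}
Let the sites be regular with density $q$ on $D$. Let $\theta=\theta_n\in\Theta$ and $\omega=\omega_n$ satisfy $|\omega|\lesssim w_\alpha$ and $L(1+|\omega|)\to\infty$, and put $t=\rho f_\theta(\omega)$. Then, for every $\delta>0$,
\[
M_\theta^\omega(\R^d)=\int_D\Bigl(\frac{tq}{\tau+tq}\Bigr)^2dx+o(1),\qquad M_\theta^\omega\{\xi:|\xi-\omega|>\delta(1+|\omega|)\}\to0 .
\]
\end{lem}

\begin{proof}
In this proof $w$ stands for $w_\alpha$. Thus $hw\to0$ and $t\gtrsim1$. Put $E^2=L^d/f_\theta(\omega)$ and
\[
Q(u,z)=\langle u,z\rangle_\theta+\tau^{-1}\sum_ju(s_j)\bar z(s_j),\qquad\|z\|_Q^2=Q(z,z).
\]
Let $u$ be the minimizer in \eqref{spline} for noise variance $\tau$. Then $\hat u(\xi)=f_\theta(\xi)e_\xi^*\Sigma_\theta^{-1}e_\omega$, so
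\begin{equation}\label{normal}
M_\theta^\omega(d\xi)=\frac{|\hat u(\xi)|^2\,d\xi}{(2\pi)^dE^2f_\theta(\xi)},\qquad Q(u,z)=\tau^{-1}\sum_je^{i\omega\cdot s_j}\bar z(s_j)\quad\text{for all }z .
\end{equation}

\emph{Step 1: a quadrature bound.} Fix a compact set $D_1\subset D$. Group the cells into congruent cubes $\cC$ with side between $1/(2w)$ and $1/w$, and keep those that meet $LD_1$. For large $n$ they lie in $LD$.

Let $\|z\|_\theta<\infty$. Split $z(\cdot/w)=z_0+z_1$, where $\hat z_0$ is supported in the unit ball and $\hat z_1$ outside it. For a fixed integer $k\ge\alpha_+$,
\[
\|\nabla^kz_0\|^2_{H^{\alpha_-}}+\|z_1\|^2_{H^{\alpha_-}}\lesssim w^d\rho^{-1}\|z\|_\theta^2 .
\]
Fix $0<\varsigma<\min(1,\alpha_--d/2)$. Apply the Sobolev embedding locally on each rescaled cube, and Taylor's theorem to $z_0$. On $\cC$ we then have $z=P_\cC+z_\cC$, where $P_\cC$ is a polynomial of degree less than $k$, and the $C^\varsigma$ norms $b_\cC$ of the rescaled remainders satisfy $\rho w^{-d}\sum_\cC b_\cC^2\lesssim\|z\|_\theta^2$.

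Put $a_\cC=\sup_\cC|P_\cC|+b_\cC$. Then $|z|\le a_\cC$ on $\cC$, and the oscillation of $z$ on a cell of $\cC$ is $\lesssim(hw)^\varsigma a_\cC$. All norms on polynomials of degree less than $k$ are equivalent, and each of these cells holds $\gtrsim\rho h^d$ sites. Therefore
\[
a_\cC^2\lesssim w^d\int_\cC|z|^2+b_\cC^2\lesssim w^d\rho^{-1}\sum_{s_j\in\cC}|z(s_j)|^2+o(1)a_\cC^2+b_\cC^2 .
\]
Absorbing the middle term and summing gives
\begin{equation}\label{sampling}
\rho\int_{LD_1}|z|^2\le\rho w^{-d}\sum_\cC a_\cC^2\lesssim\|z\|_Q^2,
\end{equation}
with a constant independent of $D_1$.

For a function $\varphi$ write $u_\varphi(s)=\varphi(s/L)e^{i\omega\cdot s}$. Let $\varphi=\varphi_n$ be uniformly bounded, equicontinuous and supported in $D_1$. Compare sum and integral cell by cell, using $h|\omega|\to0$. Then apply the Cauchy--Schwarz inequality over the $O((Lw)^d)$ cubes. This gives
\begin{equation}\label{quad}
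\Bigl|\sum_ju_\varphi(s_j)\bar z(s_j)-\rho\int u_{q\varphi}\bar z\Bigr|\le o(1)\rho w^{-d}\sum_\cC a_\cC\le o(1)\,n^{1/2}\|z\|_Q .
\end{equation}

\emph{Step 2: modulated waves.} Let $\varphi=\varphi_n$ have support in a fixed compact set and uniformly bounded derivatives of each order. Since $L(1+|\omega|)\to\infty$, the ratio in \eqref{peetre} tends to $1$ for each $y$. Dominated convergence gives
\begin{equation}\label{wave}
\|u_\varphi\|_\theta^2=E^2\Bigl(\int|\varphi|^2+o(1)\Bigr),\qquad
\Bigl|\langle u_\varphi,z\rangle_\theta-\frac1{f_\theta(\omega)}\int u_\varphi\bar z\Bigr|\le o(E)\|z\|_\theta .
\end{equation}
For the second bound we used Cauchy--Schwarz and $\int|\hat u_\varphi|^2f_\theta^{-1}\{1-f_\theta/f_\theta(\omega)\}^2d\xi=o(E^2)$. The frequencies with $|\xi-\omega|>\delta(1+|\omega|)$ contribute $o(E^2)$ to $\|u_\varphi\|_\theta^2$.

\emph{Step 3: the fitted wave.} Fix a small $\delta'>0$. Take a smooth function $\tilde q$ on $\R^d$, lying between two positive constants independent of $\delta'$, with $|\tilde q-q|\le\delta'$ on $\overline D$. Take smooth compactly supported cutoffs $0\le\chi_1\le\chi_2\le1$ such that $D_1=\operatorname{supp}\chi_1\subset D$, $\chi_2=1$ on $\overline D$, and $\{\chi_1\ne1\}\cap\operatorname{supp}\chi_2$ has closure of measure at most $\delta'^2$. Put $\gamma=t\tilde q/(\tau+t\tilde q)$. Its derivatives are bounded on compact sets uniformly in $t$. Since $(1-\gamma)/\tau=\gamma/(t\tilde q)$, \eqref{normal} gives
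\[
Q(u-u_{\chi_2\gamma},z)=t^{-1}\sum_ju_{\gamma/\tilde q}(s_j)\bar z(s_j)-\langle u_{\chi_2\gamma},z\rangle_\theta .
\]
Note that $n^{1/2}/t=Et^{-1/2}\lesssim E$. Inserting the factor $\chi_1$ in the sum, and replacing $\chi_2$ by $\chi_1$ in the last term, changes the right side by at most $(C\delta'+o(1))E\|z\|_Q$. This follows from Cauchy--Schwarz, the upper bound on the cell counts and \eqref{wave}. By \eqref{quad} and \eqref{wave}, what remains is
\[
f_\theta(\omega)^{-1}\int u_{\chi_1\gamma(q/\tilde q-1)}\,\bar z+o(E)\|z\|_Q .
\]
By \eqref{sampling}, the first term is $\lesssim\delta'Et^{-1/2}\|z\|_Q$. Taking $z=u-u_{\chi_2\gamma}$, we obtain $\|u-u_{\chi_2\gamma}\|_\theta\le(C\delta'+o(1))E$. Now apply Step 2 to $\chi_2\gamma$ and let $\delta'\to0$.
\end{proof}

Lemma~\ref{l2} holds along all sequences. Hence, for regular sites, there are $c,C>0$ such that for large $n$
\[
M^\omega_\theta\{|\xi-\omega|\le(1+|\omega|)/2\}\ge c\quad\text{whenever }|\omega|\le w_\alpha\text{ and }L(1+|\omega|)\ge C .
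\]
It follows that, for $0\le\psi\le1$,
\begin{equation}\label{lowM}
\iint_{|\omega|\le w_\alpha,\,|\xi|\le2w_\alpha}\psi(\omega)g(\xi)\,dM_\theta\ge cL^d\int_{|\omega|\le w_\alpha}\psi g\,d\omega-C .
\end{equation}
Also, if $\theta_n\to\theta$, Lemmas \ref{l1}(a) and \ref{l2} show that, in the variables $(\omega,\xi)/w_{\alpha_n}$,
\begin{equation}\label{weak}
(Lw_{\alpha_n})^{-d}M_{\theta_n}\ \text{ converges weakly to }\ (2\pi)^{-d}\Gamma_\theta(u)\,du\ \text{ on the diagonal.}
\end{equation}
Whenever we apply \eqref{weak} to unbounded functions, Lemma~\ref{l1}(a) and Cauchy--Schwarz supply uniform integrability.

Deleting sites cannot increase $e_\omega^*\Sigma^{-1}e_\omega$, by \eqref{spline}. Nor can it increase $\|\Sigma^{-1/2}B\Sigma^{-1/2}\|_2$ for a symmetric matrix $B$. Indeed, if $P$ selects the remaining sites, the new matrix is the compression of the old one by the isometry $\Sigma^{1/2}P'(P\Sigma P')^{-1/2}$. Passing to a regular subset, we get under (A), uniformly over $\Theta$,
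\begin{equation}\label{mass}
\lambda_\theta\{w_\alpha/2\le|\omega|\le w_\alpha\}\asymp\lambda_\theta(\R^d)\asymp\|\Psi_\theta(1)\|_2^2\asymp(Lw_\alpha)^d .
\end{equation}

For fixed $H>0$, let $\cB(H)$ be the box in which $\tau$ and $\kappa$ range over their intervals, $|\vartheta_2-\vartheta_{0,2}|\le H$ and $|\alpha-\alpha_0|\log w\le H$. Put
\[
A=\Sigma_0^{-1/2}\Sigma_\theta\Sigma_0^{-1/2},\quad A_k=\partial_kA,\quad B_k=A_k(\theta_0),\quad\bar B_k=\int_0^1A_k(\vartheta_0+t(\vartheta-\vartheta_0))\,dt .
\]
Then $A-I=\sum_k(\vartheta_k-\vartheta_{0,k})\bar B_k$. Put $\ell_3=\ell$, $\ell_k=1$ for $k\ne3$, and $\D_k=\partial_k/\ell_k$. The box has bounded sides in the scaled coordinates $\ell_k\vartheta_k$. Below, $\D$ is any product of at most four of the $\D_k$, possibly empty.

\begin{lem}\label{l3}
Under (A), the following hold uniformly on $\cB(H)$.
\begin{enumerate}
\item[(a)] $\|A\|+\|A^{-1}\|\lesssim1$, $\|\D A_k\|\lesssim\ell_k$ and $\|\D A_k\|_2\lesssim n_k^{1/2}$. If $\D$ contains $\D_l$, then also $\|\D A_k\|_2\lesssim\ell_kn_l^{1/2}$.
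\item[(b)] $\|A_2\|_1+\|A_3\|_1\lesssim n_2$ and $\|A_4\|_1\lesssim n_*$. For $k\le3$ and matrices $O,O'$ of bounded norm, $|\tr\{OA_k(\theta)O'A_4(\theta')\}|\lesssim\bar n$.
\item[(c)] $\|\sum_{k\in S}x_k\bar B_k\|_2^2\gtrsim\sum_{k\in S}n_kx_k^2$ for $S=\{1,2,3\}$, and for $S=\{1,2,3,4\}$ if $n_4\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $A_1=\Sigma_0^{-1}$. The derivatives of $\log f_\theta$ in $\vartheta_2,\vartheta_3,\vartheta_4$ are
\[
1,\qquad\log\frac{w^2}{\kappa+|\omega|^2},\qquad-\frac{\alpha}{\kappa+|\omega|^2}.
\]
Fix $a\in(d/2,\alpha_0)$ and a large constant $C_1$. For $|\omega|\le\rho^{C_1}$ we have $f_\theta\asymp f_0$ and $|\D\partial_kf_\theta|\lesssim\ell_kf_0$. For larger $|\omega|$, the functions $f_0$, $f_\theta$ and $|\D\partial_kf_\theta|$ are all $\lesssim\rho^{-C_0}g^a$. The kernel with spectral density $g^a$ is bounded and decays exponentially. By (A), the absolute row sums of $K[g^a]$ are therefore $\lesssim\rho^{C_0}$. This proves the bounds on operator norms.

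Fix $\iota>0$ with $5\iota<2\alpha_0-d$. For $k=2,3,4$,
\[
|\D\partial_kf_\theta|\lesssim f_0\,(1+|\omega|/w)^\iota\,\Lambda_k,\qquad\Lambda_2=1,\quad\Lambda_3=1+\log_+\frac w{1+|\omega|},\quad\Lambda_4=g .
\]
Lemma~\ref{l1} now gives the stated bounds on $\|\cdot\|_2$ and $\|\cdot\|_1$. The last claim in (a) follows by exchanging $\partial_k$ and $\partial_l$. The trace in (b) is $\lesssim\ell_kn_*$, which suffices unless $k=3$ and $d\ge3$. In that case H\"older's inequality bounds it by
\[
C\|A_3\|_5\|A_4\|_{5/4}\lesssim n_2^{1/5}(n_2w^{-5/2})^{4/5}\asymp n_* .
\]

For (c) we may delete sites, and so assume that they are regular and number $\asymp n$. Since $\tau_0B_1=I-B_2$, we have $\|\bar B_1\|_2^2\asymp n$. By (b) and \eqref{orders}, $\langle\bar B_k,\bar B_l\rangle=o((n_kn_l)^{1/2})$ if $k=1\ne l$, and also if $k\ne l=4$ and $d\le4$.

For $k\ge2$ write $\bar B_k=\Psi_0(\bar\psi_k)$, and put $a_0=\int_0^1e^{t(\vartheta_2-\vartheta_{0,2})}dt\asymp1$. Locally uniformly in $u\neq0$,
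\[
\bar\psi_k(wu)=a_0\phi_k(u)+o(1)\quad(k=2,3),\qquad w^2\bar\psi_4(wu)=a_0\phi_4(u)+o(1).
\]
By \eqref{pair} and \eqref{weak}, the normalized Gram matrix of the $\bar B_k$ with the indices in \eqref{V} is $2a_0^2V+o(1)$, where $V$ is computed for the regular subset. This block of $V$ is positive definite, because $\phi_2,\phi_3,\phi_4$ are linearly independent. If $d\le4$, then $-\bar\psi_4$ is positive, and is $\gtrsim g$ for $|\omega|\le2w$. So \eqref{lowM} with $\psi=g$ gives $\|\bar B_4\|_2^2\ge cn_4-C$.
\end{proof}

Let $W_\theta$ be the symmetric matrix with $x'W_\theta x=\min_\beta(x-X\beta)'\Sigma_\theta^{-1}(x-X\beta)$. Then
\[
W_\theta X=0,\quad0\le W_\theta\le\Sigma_\theta^{-1},\quad\operatorname{rank}(\Sigma_\theta^{-1}-W_\theta)\le p,\quad\partial_kW_\theta=-W_\theta(\partial_k\Sigma_\theta)W_\theta .
\]
Let $\mu_*=\mu-X\beta_*$, where $\beta_*$ attains the minimum defining $r$. Put $m=\Sigma_0^{-1/2}\mu_*$ and $z=\Sigma_0^{-1/2}(\eta+\epsilon)$, so that $|m|^2=r$ and $z\sim N(0,I)$. Finally put
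\[
\overline W=\Sigma_0^{1/2}W_\theta\Sigma_0^{1/2},\qquad G_k=\overline WA_k\overline W,\qquad\zeta_k(\theta)=z'G_kz-\tr G_k .
\]

\begin{lem}\label{l4}
Under (A), uniformly on $\cB(H)$, we have $\zeta_k(\theta)=O_p(n_k^{1/2})$, $|m'G_km|\lesssim\ell_kr$ and
\begin{equation}\label{score}
\partial_kF(\theta)=\langle A^{-1}A_kA^{-1},A-I\rangle-\zeta_k(\theta)-m'G_km+O_p\bigl(\ell_k(p+r^{1/2})\bigr).
\end{equation}
\end{lem}

\begin{proof}
By the product rule, $G_k$ and $A^{-1}A_kA^{-1}$ satisfy the bounds given for $A_k$ in Lemma~\ref{l3}(a). Let $\Xi$ be a smooth random function on a box that contains $\vartheta_0$ and has scaled sides $\delta_l$. Applying the fundamental theorem of calculus in each coordinate, and then Minkowski's inequality, gives
\begin{equation}\label{sup}
\bigl\|\sup|\Xi-\Xi(\vartheta_0)|\bigr\|_{L^2}\le\sum_{\emptyset\ne\mathcal I\subset\{1,\dots,4\}}\Bigl(\prod_{l\in\mathcal I}\delta_l\Bigr)\sup\Bigl\|\prod_{l\in\mathcal I}\D_l\,\Xi\Bigr\|_{L^2};
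\end{equation}
compare \cite[Lemma 4.9]{CHI}. Since $\operatorname{var}(z'Gz)=2\|G\|_2^2$ and $\operatorname{var}(m'Gz)\le r\|G\|^2$, we get $\sup|\zeta_k|=O_p(n_k^{1/2})$ and $\sup|m'G_kz|=O_p(\ell_kr^{1/2})$. Now
\[
\partial_kF=\tr(A^{-1}A_k)-(z+m)'G_k(z+m),\qquad\tr G_k=\tr(A^{-1}A_kA^{-1})+O(\ell_kp),
\]
and \eqref{score} follows.
\end{proof}

\begin{proof}[Proof of \eqref{tau}]
Put $Y=\mu_*+\eta$, $T_\theta=Y'W_\theta Y$, $P_\theta=I-\tau W_\theta$ and $N_\theta=\tr(K_\theta\Sigma_\theta^{-1})=\lambda_\theta(\R^d)$. Then $0\le P_\theta\le I$ and $\tr P_\theta\le N_\theta+p$. By \eqref{mass}, $\log n\ll N_\theta\ll n$ uniformly over $\Theta$. With probability tending to one, for all $\theta\in\Theta$,
\begin{equation}\label{net}
\epsilon'P_\theta\epsilon\le(\tau_0+o(1))(N_\theta+p),\qquad|\epsilon'W_\theta Y|+|\epsilon'W_\theta^2Y|\le\tfrac14T_\theta+C\log n .
\end{equation}
To see this, first take $\theta$ in a net of mesh $n^{-5}$. For $0\le P\le I$, the inequality of Laurent and Massart \cite{LM} states that $\epsilon'P\epsilon/\tau_0>\tr P+2(x\tr P)^{1/2}+2x$ has probability at most $e^{-x}$. Given $Y$, the two bilinear forms are centred normal with variance $\lesssim T_\theta$. A union bound with $x=C\log n$ proves \eqref{net} on the net. It extends to $\Theta$ because $\|\Sigma_\theta-\Sigma_{\theta'}\|+\|W_\theta-W_{\theta'}\|\lesssim n|\theta-\theta'|$, and because $|Y|^2+|\epsilon|^2\le n^3$ with probability tending to one.

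We have
\[
F(\theta)=n\log\tau+\frac{|\epsilon|^2}\tau+\log\det(I+K_\theta/\tau)-\frac{\epsilon'P_\theta\epsilon}\tau+T_\theta+2\epsilon'W_\theta Y .
\]
Use $-\log(1-y)\ge y+y^2/2$ on the eigenvalues of $\Psi_\theta(1)$. With \eqref{mass}, this gives
\[
\log\det(I+K_\theta/\tau)\ge(1+c_1)N_\theta\quad\text{for some }c_1>0 .
\]
Compare $\hat\theta$ with $\theta'=(\hat\tau,\sigma_0,\alpha_0,\kappa_0)$. We have $T_{\theta'}\lesssim Y'\Sigma_0^{-1}Y=O_p(r+n_2)$. Hence $F(\hat\theta)\le F(\theta')$, Lemma~\ref{l1}(c) and \eqref{net} yield
\begin{equation}\label{compare}
(1+c_1)N_{\hat\theta}-\bigl(\tau_0/\hat\tau+o(1)\bigr)(N_{\hat\theta}+p)+\tfrac12T_{\hat\theta}\le O_p(n_2+R).
\end{equation}
In particular $T_{\hat\theta}=o_p(n)$.

Next, $\partial_1F=(n-N_\theta)/\tau-|W_\theta(Y+\epsilon)|^2$. Since $\tau W_\theta=I-P_\theta$, \eqref{net} gives
\begin{equation}\label{tauscore}
\tau^2\partial_1F(\theta)=n\tau-|\epsilon|^2+O(N_\theta+p+T_\theta)
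\end{equation}
uniformly over $\Theta$. At $\hat\theta$ the remainder is $o_p(n)$, and $|\epsilon|^2/n\to\tau_0$ in probability. The sign of \eqref{tauscore} therefore rules out $\hat\tau=\tau_\pm$. So $\partial_1F(\hat\theta)=0$ with probability tending to one, and $\hat\tau$ is consistent. Returning to \eqref{compare}, we get
\begin{equation}\label{NT}
N_{\hat\theta}+T_{\hat\theta}=O_p(n_2+R).
\end{equation}
Substituting this in \eqref{tauscore} proves \eqref{tau}.
\end{proof}

\begin{proof}[Proof of \eqref{ball}]
Let $R=o(n_2)$. We first show that $|\hat\alpha-\alpha_0|\log w=O_p(1)$. By \eqref{mass}, $N_{\hat\theta}\asymp n_2w^{d(\alpha_0-\hat\alpha)/\hat\alpha}$. So \eqref{NT} bounds $(\alpha_0-\hat\alpha)\log w$ from above in probability.

For the other side, fix $H$, and put $\alpha_*=\alpha_0+H/\log w$ and $\theta_*=(\tau_0,\sigma_0,\alpha_*,\kappa_0)$. If $\theta\in\Theta$ and $\alpha\ge\alpha_*$, then $\Sigma_\theta\le C\Sigma_{\theta_*}$, and hence $T_\theta\ge T_{\theta_*}/C$, with $C$ independent of $H$. We have $w_{\alpha_*}=we^{-H/\alpha_*}$, and $f_0/f_{\theta_*}\to e^{2H}$ uniformly on $w_{\alpha_*}/2\le|\omega|\le w_{\alpha_*}$. By \eqref{mass},
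\[
\tr(\Sigma_{\theta_*}^{-1}K_0)=\int\frac{f_0}{f_{\theta_*}}\,d\lambda_{\theta_*}\ge c\,e^{(2-d/\alpha_0)H}n_2
\]
for large $n$, with $c$ independent of $H$.

For fixed $H$, Lemma~\ref{l3}(a) gives $\Sigma_{\theta_*}\asymp\Sigma_0$. Therefore $\mu_*'W_{\theta_*}\mu_*=O(r)=o(n_2)$. Also, $\eta'W_{\theta_*}\eta$ has mean $\tr(\Sigma_{\theta_*}^{-1}K_0)-O(p)$, and its variance is at most of the order of its mean. Thus $T_{\theta_*}\ge\frac c2e^{(2-d/\alpha_0)H}n_2$ with probability tending to one. Since $2\alpha_0>d$, \eqref{NT} shows that $\limsup_nP(\hat\alpha\ge\alpha_*)\to0$ as $H\to\infty$.

As $\sigma$ lies in a compact interval, we may now assume that $\hat\theta\in\cB(H)$ for a fixed $H$. Put $\|\Delta\|_n^2=\sum_kn_k\Delta_k^2$. Integrate \eqref{score} along the segment from $\vartheta_0$ to $\hat\vartheta$, on which $\sum_k\ell_k|\Delta_k|\lesssim1$. With $A=A(\hat\theta)$ this gives
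\[
0\ge F(\hat\theta)-F(\theta_0)=\log\det A+\tr(A^{-1}-I)+O_p(1)\|\Delta\|_n+O_p(R).
\]
The eigenvalues of $A$ lie in a compact subset of $(0,\infty)$, so the first two terms together are $\gtrsim\|A-I\|_2^2$. Lemma~\ref{l3}(c) gives $\|A-I\|_2^2\ge c\|\Delta\|_n^2-C$; if $n_4$ is bounded, we use $\|\Delta_4\bar B_4\|_2=O(1)$ here. This proves \eqref{ball}. The consistency statements follow, since $\log(\hat\sigma/\sigma_0)=\Delta_2+2\Delta_3\log w$.
\end{proof}

\subsection{Proofs of Theorems \ref{t:clt} and \ref{t:main}}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $R\gtrsim n_2$, the bound on $\Delta_4$ is trivial and only $S=\{1\}$ can occur. Both remaining claims then follow from \eqref{tau}, because $(V_n)_{11}\to1/(2\tau_0^2)$.

Let $R=o(n_2)$, and assume as above that $\hat\theta\in\cB(H)$. Along a subsequence, define the set of \emph{active} indices by
\[
\cA=\begin{cases}\{1,2,3,4\},&R=o(n_4),\\ \{1,2,3\},&R\gtrsim n_4\text{ and }\ell^2R=o(n_2),\\ \{1\},&\ell^2R\gtrsim n_2 .\end{cases}
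\]
The asserted rates already hold for the inactive indices. For $k=4$ the bound is trivial. For $k=2,3$, \eqref{ball} gives the rate $(R/n_2)^{1/2}$, and this is $\lesssim\min(1,\ell R/n_2)$ when $\ell^2R\gtrsim n_2$.

For $k\in\cA$, Theorem~\ref{t:cons} gives $\ell_k\Delta_k=o_p(1)$. The corresponding components of $\hat\theta$ are consistent, hence interior, so $\partial_kF(\hat\theta)=0$ with probability tending to one. Put $J_{kl}=\langle A^{-1}A_kA^{-1},\bar B_l\rangle$, evaluated at $\hat\theta$. Then \eqref{score} becomes
\begin{equation}\label{system}
\sum_lJ_{kl}\Delta_l=\zeta_k(\hat\theta)+O_p(\ell_kR),\qquad k\in\cA .
\end{equation}
By Lemma~\ref{l3}(b),
\begin{equation}\label{cross}
|J_{1l}|+|J_{l1}|\lesssim n_2\quad(l=2,3),\qquad|J_{k4}|+|J_{4k}|\lesssim\bar n\quad(k\le3).
\end{equation}

With high probability, $\hat\vartheta$ lies in a sub-box of $\cB(H)$ whose active scaled sides tend to zero. For active $k$ and inactive $l$ we have $\ell_k^2n_l=o(n_k)$. Apply \eqref{sup} to $\zeta_k$ on this sub-box. Each term contains either a vanishing side or an inactive derivative, so by Lemma~\ref{l3}(a) it is $o(n_k^{1/2})$. The same two bounds show that $A^{-1}A_kA^{-1}$ and $\bar B_k$ differ from $B_k$ by $o(n_k^{1/2})$ in $\|\cdot\|_2$. Moreover $\|G_k(\theta_0)-B_k\|_2\lesssim\ell_kp^{1/2}=o(n_k^{1/2})$. Hence, for $k,l\in\cA$,
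\begin{equation}\label{lin}
\hat\zeta_k:=\frac{\zeta_k(\hat\theta)}{n_k^{1/2}}=\frac{z'B_kz-\tr B_k}{n_k^{1/2}}+o_p(1),\qquad
\hat J_{kl}:=\frac{J_{kl}}{(n_kn_l)^{1/2}}=2(V_n)_{kl}+o_p(1).
\end{equation}

By Lemma~\ref{l3}(a) and (c), we may assume that $V_{n,\cA}$ converges to a positive definite matrix $V'$. Since $\|B_k\|=o(n_k^{1/2})$, Lyapunov's theorem, applied after diagonalizing a linear combination of the $B_k$, gives $\hat\zeta\xrightarrow{d}N(0,4V')$. Write
\[
(n_k^{1/2}\Delta_k)_{k\in\cA}=\hat J^{-1}\hat\zeta+x .
\]
The first term converges in law to $N(0,V'^{-1})$. By \eqref{system}, the remainder satisfies
\[
n_k^{1/2}(\hat Jx)_k=O_p(\ell_kR)-\sum_{l\notin\cA}J_{kl}\Delta_l .
\]
We claim that $x_k=O_p(R_k/n_k^{1/2})$ for $k\in\cA$.

If $\cA=\{1\}$, the right side above is $O_p(R+\min(R_2,n_2))$, by \eqref{cross} and the rates for the inactive indices. This is the claim.

If $4\in\cA$, inverting $\hat J$ and using $\ell^2n_4=o(n_2)$ gives $|x|=O_p(R/n_4^{1/2})$, which is the claim for $k=4$. By \eqref{cross} we then have $n_k^{1/2}\hat J_{k4}x_4=O_p(\bar nR/n_4)$ for $k\le3$. If instead $\cA=\{1,2,3\}$, then $J_{k4}\Delta_4=O_p(\bar n)$. In both cases
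\[
\sum_{l\le3}\hat J_{kl}x_l=O_p(R_2/n_k^{1/2}),\qquad k\le3 .
\]
Inverting this block gives $x_2,x_3=O_p(R_2/n_2^{1/2})$. Since $\hat J_{12},\hat J_{13}=O((n_2/n)^{1/2})$, the first equation then gives $x_1=O_p(R_2/n^{1/2})$. Here $R_2=o(n_2)$, so $R_1\asymp R_2$. This proves the claim, and with it the rates.

Finally, suppose that $R_k=o(n_k^{1/2})$ on $S$. Then $S\subset\cA$ and $x_k=o_p(1)$ on $S$. By \eqref{cross} and \eqref{orders}, $V'$ has no nonzero entries between $S$ and $\cA\setminus S$. So the $S$-block of $V'^{-1}$ is $(V'_S)^{-1}$, and \eqref{clt} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:clt}]
If $R=O(1)$, then $R_2\lesssim\ell+\bar n/n_4=o(n_2^{1/2})$ and $R_1=o(n^{1/2})$. Also $R_4=o(n_4^{1/2})$ when $n_4\to\infty$. So \eqref{clt} follows from Theorem~\ref{t:main}, and the eigenvalue bounds follow from Lemma~\ref{l3}.

For a regular design, the proof of Lemma~\ref{l3}(c) with $\theta=\theta_0$ gives all the limits except \eqref{V44}. Put $\psi=\alpha_0/(\kappa_0+|\omega|^2)$. By symmetry of $M_0$,
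\[
\iint_{|\xi-\omega|\le\delta(1+|\omega|)}\psi(\omega)\psi(\xi)\,dM_0\le\|B_4\|_2^2\le\iint\psi(\omega)^2\,dM_0 .
\]
Lemma~\ref{l2} gives $M_0^\omega(\R^d)\to|D|$, with concentration near $\omega$, whenever $|\omega|=o(w)$ and $L(1+|\omega|)\to\infty$. For $d\le3$ and $L\to\infty$, use dominated convergence and let $\delta\to0$. For $d=4$, the frequencies outside $\log w\le|\omega|\le w/\log w$ contribute $O(L^4\log\log w)$, and the integral of $\psi^2$ over the others is $(2\pi^2\alpha_0^2+o(1))\log w$. This gives \eqref{V44}.

For the remark on efficiency, take $p=r=0$ and a fixed $x\in\R^S$. Integrating \eqref{score}, with the approximations that gave \eqref{lin}, shows that the log-likelihood ratio of $\vartheta_0+(x_kn_k^{-1/2})_k$ to $\vartheta_0$ is
\[
\tfrac12\sum_{k\in S}x_kn_k^{-1/2}(z'B_kz-\tr B_k)-\tfrac12x'V_{n,S}x+o_p(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:low}}

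For small $c$, the point $\theta_1$ lies in $\Theta$ and in $\cB(1)$, and $A(\theta_1)-I=2c\varepsilon_k\bar B_k$. We first write this matrix as a sum $E_1+E_2$ of symmetric matrices with
\begin{equation}\label{split}
\|E_1\|_1\le CcR,\qquad\|E_2\|_2\le Cc,
\end{equation}
where $C$ does not depend on $c$.

For $k\le3$ we have $\|\bar B_k\|_1\lesssim n_k$ and $\|\bar B_k\|_2\lesssim n_k^{1/2}$. Take $E_2=0$ if $R\ge n_k^{1/2}$, and $E_1=0$ otherwise.

Let $k=4$, so that $\bar B_4=\Psi_0(\bar\psi_4)$ with $|\bar\psi_4|\lesssim g$. Note that $a(1)=b(1)^2\asymp n_4$ and $a(w)\asymp n_*$. If $R\le b(1)$, then $\varepsilon_4\lesssim n_4^{-1/2}$ and we take $E_1=0$. If $R\ge b(w)$, then $\varepsilon_4\lesssim R/n_*$ and we take $E_2=0$. Otherwise choose $v$ with $b(v)=R$, so that $\varepsilon_4\le2R/a(v)$. Let $E_1$ be the part of $2c\varepsilon_4\Psi_0(\bar\psi_4)$ coming from the frequencies with $v^2g>1$, and let $E_2$ be the rest. Lemma~\ref{l1} gives
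\[
\|E_1\|_1\lesssim c\varepsilon_4a(v),\qquad\|E_2\|_2\lesssim c\varepsilon_4b(v)/v^2 .
\]
In the second bound, the frequencies $|\omega|>w$ contribute no more, up to a constant, than those with $w/2\le|\omega|\le w$. Since $\psi_v\le v^2g$, we have $b(v)^2\le v^2a(v)$, and \eqref{split} follows.

Write $E_1=E_+-E_-$, where $E_\pm$ are its positive and negative parts. Draw $\Sigma_0^{-1/2}\mu$ from $N(0,E_+)$ under $\theta_0$, and from $N(0,E_-)$ under $\theta_1$. The two resulting laws of $\Sigma_0^{-1/2}Z$ are $N(0,I+E_+)$ and $N(0,I+E_++E_2)$. By Pinsker's inequality, their total variation distance is $\lesssim\|E_2\|_2$. Under either prior, the mean of $r(\theta,\mu)$ is $\lesssim\|E_1\|_1$.

For small $c$ the distance is therefore at most $1/8$, and each prior gives the event $r>R$ probability at most $1/8$. The two values of $\vartheta_k$ differ by $2c\varepsilon_k$. So the two suprema in the theorem sum to at least $1-3/8$. \qed

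\subsection{Proof of Theorem \ref{t:up}}\label{s:up}

\emph{The estimator.} Put $H_0=\alpha_+\{1+\log(\sigma_+/\sigma_-)\}$. By \eqref{ball}, $\Delta_2=o_p(1)$ for the ML estimator, so $|\hat\alpha-\alpha_0|\log\rho\le H_0$ with probability tending to one. Let $\tilde\alpha$ be the multiple of $1/\log\rho$ nearest to $\hat\alpha$, or $\alpha_0$ if that is known. Put $\tilde\theta=(\tau_-,\sigma_-,\tilde\alpha,\kappa_-)$ and $\tilde w=w_{\tilde\alpha}$. Let $v$ attain the inner minimum in \eqref{eps}, with $\psi_v$, $a$ and $b$ now defined using $\tilde w$.

From here on we keep only a regular subset of the sites. This does not increase $r$, and $\asymp n$ sites remain. With $\tilde W=W_{\tilde\theta}$ and $\mathcal E_j=\{j-1<|u|\le j\}$, define
\[
\Pi_0=\tilde W^2,\qquad\Pi_j=\tilde WK[f_{\tilde\theta}1_{\tilde w\mathcal E_j}]\tilde W\quad(j=1,2,3),\qquad\Pi_4=\tilde WK[f_{\tilde\theta}\psi_v]\tilde W,
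\]
and put $U_j(\theta)=Z'\Pi_jZ-\tr(\Pi_j\Sigma_\theta)$.
\begin{enumerate}
\item Let $\sigma,\alpha,\kappa$ range over their intervals subject to $|\alpha-\tilde\alpha|\log\rho\le H_0+1$, and determine $\tau$ from the linear equation $U_0(\theta)=0$. Minimize $|U_1|+|U_2|+|U_3|$, and keep the components $\check\tau,\check\sigma,\check\alpha$ of a minimizer.
\item Let $\check\kappa$ minimize $|U_4(\check\tau,\check\sigma,\check\alpha,\kappa)|$ over $[\kappa_-,\kappa_+]$.
\end{enumerate}

With probability tending to one, $\tilde\alpha$ takes one of a bounded number of deterministic values. It therefore suffices to treat it as deterministic, with $|\tilde\alpha-\alpha_0|\log\rho\le H_0+1$. Then $\tilde w\asymp w$, and replacing $w$ by $\tilde w$ changes $\varepsilon_4$ by a bounded factor. The point $\tilde\theta$ and all candidate values of $(\sigma,\alpha,\kappa)$ lie in a fixed box $\cB(H)$. In this proof $\Delta$ denotes $\vartheta-\vartheta_0$ for the candidate under discussion.

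By Lemmas \ref{l1} and \ref{l3}, the matrices $\bar\Pi_j=\Sigma_0^{1/2}\Pi_j\Sigma_0^{1/2}$ have bounded operator norm. Moreover $\|\bar\Pi_j\|_1\lesssim n_2$ for $j=1,2,3$, and $\|\bar\Pi_4\|_2\lesssim b(v)$. Since $\Pi_jX=0$,
\begin{equation}\label{U0}
U_0(\theta_0)=O_p(n^{1/2}+R),\quad U_j(\theta_0)=O_p(n_2^{1/2}+R)\ \ (j=1,2,3),\quad U_4(\theta_0)=O_p(b(v)+R).
\end{equation}
Also $\tr\Pi_j\lesssim n_2$ for $j=1,2,3$. Finally $\tr\Pi_0\asymp n$, because $\tr(I-\tau_-\tilde W)\lesssim n_2+p$.

\emph{Identification.} Put $x=n_2(|\Delta_2|+|\Delta_3|)+n_*|\Delta_4|$. We claim that, uniformly on the box,
\begin{equation}\label{ident}
x\lesssim\sum_{j=1}^3|\tr\{\Pi_j(K_\theta-K_0)\}|+R .
\end{equation}
Replacing $\tilde W$ by $\Sigma_{\tilde\theta}^{-1}$ changes each trace by $O(p)$. After this replacement, \eqref{pair} shows that the $j$th trace is $\sum_{l=2}^4\Delta_lI_{jl}$, where
\[
I_{jl}=\iint1_{\tilde w\mathcal E_j}(\omega)\,\tilde\psi_l(\xi)\,dM_{\tilde\theta},\qquad\tilde\psi_l=f_{\tilde\theta}^{-1}\int_0^1(\partial_lf)(\vartheta_0+t\Delta)\,dt .
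\]
Divide the three columns of $(I_{jl})$ by $n_2$, $n_2$ and $n_*$. Take any sequence of candidates, and pass to a subsequence along which $\tilde\theta$, $\Delta_2$, $\tilde w/w$ and $(\tilde\alpha-\alpha_0)\log w$ converge. It suffices to show that the limits of the scaled matrix are invertible.

Suppose $d\ge3$. By \eqref{weak}, the limiting columns are the integrals over $\mathcal E_1,\mathcal E_2,\mathcal E_3$ of $1$, $c'+\log|u|$ and $|u|^{-2}$ against a positive weight, up to nonzero factors. Here $c'$ is a constant. A nontrivial combination of $1$, $\log t$ and $t^{-2}$ has at most two positive zeros, since its derivative has at most one. So it cannot have weighted mean zero on three disjoint intervals, and the limit is invertible.

Suppose $d\le2$. The first two columns have the same limits, and their entries in rows 2 and 3 form an invertible matrix because $\log t$ is strictly increasing. If $n_*$ is bounded, this already proves \eqref{ident}. If $n_*\to\infty$, then $|I_{14}|\asymp n_*$ by \eqref{lowM} and Lemma~\ref{l1}. For $j=2,3$, symmetry gives
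\[
I_{j4}=(2\pi)^{-d}L^d\int\tilde\psi_4(\xi)\,M_{\tilde\theta}^\xi(\tilde w\mathcal E_j)\,d\xi .
\]
The frequencies with $|\xi|\ge w/\log w$ or $L(1+|\xi|)\le n_*^{1/(2d)}$ contribute $o(n_*)$, by Lemma~\ref{l1}(a). On the others, $M^\xi_{\tilde\theta}(\tilde w\mathcal E_j)\to0$ uniformly, by Lemma~\ref{l2}. So $I_{24},I_{34}=o(n_*)$, and the limit is again invertible. This proves \eqref{ident}. If $\alpha$ is known, we simply delete a column.

\emph{The first step.} The candidate $(\sigma_0,\alpha_0,\kappa_0)$ has $\tau-\tau_0=U_0(\theta_0)/\tr\Pi_0=O_p(\varepsilon_1)$. Its criterion value, and hence the minimum, is $O_p(n_2^{1/2}+R)$. At the minimizer, \eqref{U0} and \eqref{ident} therefore give
\[
x\lesssim n_2|\Delta_1|+O_p(n_2^{1/2}+R).
\]
Lemma~\ref{l3}(b) gives $|\tr\{\Pi_0(K_\theta-K_0)\}|\lesssim x$. So $U_0=0$ implies
\[
n|\Delta_1|\lesssim x+O_p(n^{1/2}+R).
\]
Since $n_2=o(n)$, these two inequalities give $x=O_p(n_2^{1/2}+R)$ and $\Delta_1=O_p(\varepsilon_1)$. Also $|\Delta_3|\lesssim1/\log w$ by construction. This proves the theorem for $k\le3$.

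\emph{The second step.} By Cauchy--Schwarz, the rates just proved and $b(v)\lesssim n_2^{1/2}$,
\[
|U_4(\check\tau,\check\sigma,\check\alpha,\kappa_0)-U_4(\theta_0)|\lesssim b(v)\sum_{k\le3}n_k^{1/2}|\Delta_k|=O_p(b(v)+R).
\]
So the values of $U_4$ at $\kappa_0$ and at $\check\kappa$ are both $O_p(b(v)+R)$. On the box, $-\partial_4f_\theta$ is positive, and it is $\gtrsim f_{\tilde\theta}\,g$ for $|\xi|\le2\tilde w$. By \eqref{lowM} with $\psi=\psi_v$,
\[
\partial_4U_4\ge c\,a(v)-C-Cp .
\]
As $|\check\kappa-\kappa_0|$ is bounded, it follows that $a(v)|\check\kappa-\kappa_0|=O_p(b(v)+R)$. \qed

\subsection{Proof of Corollary \ref{c:counter}}

Let $e_0$ be the vector of ones. We have
\[
r=(\mu^{(n)})^2e_0'\Sigma_0^{-1}e_0,\qquad
m'B_4m=-\frac{(\mu^{(n)})^2L^d}{f_0(0)}\int\frac{\alpha_0}{\kappa_0+|\xi|^2}\,M_0^0(d\xi).
\]
Lemmas \ref{l1} and \ref{l2} at $\omega=0$ give $r\asymp-m'B_4m\asymp(\mu^{(n)})^2L^d$. Hence $r=o(n_4)$, and the hypothesis and \eqref{orders} give $r\gg n_4^{1/2}$. Since $n_*/n_4\to\infty$ for $d\ge2$, we have $R_2\asymp n_*r/n_4\gg r+n_2^{1/2}$. In particular $R_2/n_2\gg\varepsilon_2$.

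All indices are active, and $\|G_4(\hat\theta)-B_4\|=o_p(1)$ by Lemma~\ref{l3}(a). Theorem~\ref{t:main} gives $\Delta_1=O_p(n^{-1/2}+R_2/n)$. By \eqref{cross} and \eqref{orders}, it follows that $J_{41}\Delta_1=o_p(r)$ and $J_{21}\Delta_1=o_p(R_2)$. So \eqref{score} yields
\[
J_{42}\Delta_2+J_{44}\Delta_4=m'B_4m+o_p(r),\qquad J_{22}\Delta_2+J_{24}\Delta_4=o_p(R_2).
\]
We have $|J_{22}|\lesssim n_2$ and $|J_{44}|\lesssim n_4$. By \eqref{pair} and \eqref{lowM} at $\hat\theta$, with $\psi=1$, we also have $|J_{24}|\gtrsim n_*$.

On the event $|\Delta_2|\le cR_2/n_2$ we have $|J_{42}\Delta_2|\lesssim cn_*^2r/(n_2n_4)\lesssim cr$. For small $c$, the first equation then forces $|\Delta_4|\gtrsim r/n_4$, and hence $|J_{24}\Delta_4|\gtrsim R_2$. The second equation gives $|J_{24}\Delta_4|\le CcR_2+o_p(R_2)$. For small $c$ these two bounds are incompatible, so the probability of the event tends to zero. \qed

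\end{document}
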